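# Sharp bounds and folded inversion curves in the Joule–Thomson expansion of AdS black holes: Einstein–Maxwell–power-Yang–Mills and Kerr–Sen black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat the Joule–Thomson expansion of the AdS-Einstein–Maxwell–power-Yang–Mills (AEMPYM) and AdS-Kerr–Sen (AKS) black holes analytically, for all values of their charges. For static black holes with any number of power-law sources, in any dimension, we derive a variational formula and sharp bounds for the ratio $R$ of the zero-pressure inversion temperature to the critical temperature. For the four-dimensional AEMPYM black hole with Yang–Mills power $q>1/2$, the optimal bounds are $e^{5/4}/8<R<1/\sqrt2$. For $q<1/2$ the ratio falls to zero at an explicit Maxwell charge. For the AKS black hole we solve the criticality conditions in closed parametric form and find three critical points when $Q^2/J$ exceeds $k_*\simeq21.23$. Its ratio rises from $0.5046$ to a single maximum between $0.5726$ and $0.5729$, and then decreases to $(2+\sqrt2)/6$. The AKS inversion curve has positive slope below a threshold in $Q^2/J$ that lies between $21.9$ and $22.7$. Above the threshold it folds, and some isobars carry three inversion points.

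**Keywords:** Joule–Thomson expansion, power-Yang–Mills black holes, Kerr–Sen–AdS black holes

## 1 Introduction

When the cosmological constant is read as a pressure, the mass of an AdS black hole becomes an enthalpy [1], and charged black holes acquire a critical point like that of a van der Waals fluid [2]. One can then ask whether a black hole cools or heats when its pressure drops at fixed mass. Ökcü and Aydıner introduced this Joule–Thomson expansion. They found $T_i^{\min}/T_c=1/2$ for Reissner–Nordström–AdS [3] and $0.5046$ for Kerr–AdS [4].

For a single power-law source the ratio is known in closed form [5,6,7]. With two independent charges it has mostly been computed numerically. For Kerr–Newman–AdS, fitting formulas place it between $0.4997$ and $0.5096$ [8]. The inversion curves in these works all have positive slope. Curves with several branches or with non-monotonic behavior have been reported for some static solutions of other theories [9,10,11].

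Alipour, Noori Gashti, Afshar and Sadeghi [12] asked whether the positive slope persists for the AEMPYM and AKS black holes, and found that it does for the parameters they sampled. They observed that the four-dimensional AEMPYM ratio approaches $1/2$ at large Maxwell charge when $q>1/2$, and moves away from it when $q<1/2$. For AKS they listed ratios from $0.235$ to $1.709$. The AKS critical point was later studied in [13], where it is given by numerical fits. Uniqueness of the critical point has recently been proved for Kerr–Newman–AdS [14].

Here we determine the ratio and the shape of the inversion curve over the whole parameter space of both families. The results prove and extend the AEMPYM observations of [12], correct its AKS ratios, and show that the positive slope fails in both families.

Section 2 fixes the definitions, and Sections 3 and 4 give the thermodynamics of the two black holes. Section 5 derives the results and Section 6 summarizes them. The Appendix contains one longer estimate.

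## 2 Joule–Thomson expansion

At fixed charges and angular momentum, $dM=T\,dS+V\,dP$. The Joule–Thomson coefficient is therefore

$$\mu=\Big(\frac{\partial T}{\partial P}\Big)_M=T\,\frac{\partial}{\partial S}\Big(\frac VT\Big)_P .\tag{2.1}$$

The use of $V/T$ follows [8]. Expansion cools the black hole where $\mu>0$ and heats it where $\mu<0$. The inversion curve is the set $\mu=0$ with $T>0$ and $P\ge0$. A critical point satisfies $\partial_ST=\partial_S^2T=0$ at fixed $P>0$, with $T>0$.

We write $T_i^0$ for the inversion temperature at $P=0$ and set

$$R=T_i^0/T_c .\tag{2.2}$$

In the literature $T_i^0$ is called $T_i^{\min}$. We show below when it really is the minimum. Auxiliary symbols are defined separately for the two cases.

## 3 Case I: AdS-Einstein–Maxwell–power-Yang–Mills black holes

In $n+2\ge4$ dimensions the metric is $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega_n^2$, with [12,15]

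$$f=1-\frac{2m}{r^{n-1}}+\frac{8\pi P}{3}r^2+\frac{2(n-1)C^2}{n\,r^{2n-2}}+\frac{[n(n-1)Q_1^2]^q}{n(4q-n-1)\,r^{4q-2}} .\tag{3.1}$$

Here $C\ge0$ is the Maxwell charge, $Q_1\neq0$ is the Yang–Mills charge, and $q>0$. At $q=(n+1)/4$ the last term becomes logarithmic, and the formulas below still hold. One has $T=f'(r_+)/4\pi$, $S\propto r_+^n$ and $V\propto r_+^{n+1}$.

Put $x=1/r_+$, $\tau=4\pi T/(n-1)$ and $p=8\pi(n+1)P/[3(n-1)]$. The equation of state is

$$\tau=\frac px+g(x),\qquad g(x)=x-\sum_jc_jx^{\alpha_j},\tag{3.2}$$

where the sum has two terms:

$$c_1=\frac{2(n-1)C^2}{n},\quad \alpha_1=\beta\equiv2n-1;\qquad c_2=\frac{[n(n-1)Q_1^2]^q}{n(n-1)},\quad \alpha_2=\alpha\equiv4q-1 .\tag{3.3}$$

We also allow any finite sum with $c_j>0$, which describes several power-law sources. Define

$$\psi=(xg)'=2x-\sum_jc_j(1+\alpha_j)x^{\alpha_j}.\tag{3.4}$$

The condition $\partial_x\tau=0$ gives $p=x^2g'$, $\tau=\psi$ and $\partial_x^2\tau=\psi'/x$. Critical points are thus stationary points of $\psi$, with

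$$\tau_c=\psi(x_c),\qquad p_c=x_c^2g'(x_c)=\int_0^{x_c}x\psi'\,dx .\tag{3.5}$$

## 4 Case II: AdS-Kerr–Sen black hole

This rotating solution of gauged Einstein–Maxwell–dilaton–axion theory [16] has its horizon at the largest root $r_+$ of

$$\Delta=(r^2+2br+a^2)\Big(1+\frac{r^2+2br}{\ell^2}\Big)-2mr,\qquad b=\frac{\hat q^2}{2m}.\tag{4.1}$$

With $\Xi=1-a^2/\ell^2$, its thermodynamic quantities are

$$M=\frac m{\Xi^2},\quad J=aM,\quad Q=\frac{\hat q}{\Xi},\quad \sigma\equiv\frac S\pi=\frac{r_+^2+2br_++a^2}{\Xi},\quad T=\frac{\Delta'(r_+)}{4\pi\Xi\sigma},\quad P=\frac3{8\pi\ell^2}.$$

They satisfy the first law [16].

Let $u=\sigma/\ell^2$. Then $r_+^2+2br_+=\sigma-a^2(1+u)$, and $\Delta(r_+)=0$ reads $2Mr_+=\sigma(1+u)$. Substituting $a=J/M$ and $b=Q^2/2M$ gives the mass formula of [16],

$$4M^2=(1+u)\big[\sigma(1+u)+2Q^2+4J^2/\sigma\big].\tag{4.2}$$

Conversely, any $S,P,J>0$ and $Q$ determine $M,a,b$ and $r_+>0$ through these relations, and (4.2) implies $a<\ell$. Since $\Delta$ is convex for $r>0$, $r_+$ is the outer horizon whenever $T>0$.

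For $J>0$ we use the reduced variables

$$k=\frac{Q^2}{J},\quad s=\frac{S}{2\pi J},\quad p=\frac{2J}{\ell^2},\quad h=\frac{2M^2}{J},\quad \theta=4\pi\sqrt{2J}\,T .$$

Then $u=ps$ and, with subscripts denoting partial derivatives,

$$h=(1+ps)\Big[s(1+ps)+k+\frac1s\Big],\qquad \theta=\frac{h_s}{\sqrt h}.\tag{4.3}$$

## 5 Discussion and results

### 5.1 Case I

**A variational formula.** By (2.1), the inversion condition is $(n+1)\tau=-x\,\partial_x\tau$. Its solution is

$$n\tau_i=-\psi,\qquad np_i=-x(ng+\psi),\qquad n\frac{dp_i}{dx}=-(n+1)\psi-x\psi' .\tag{5.1}$$

Thus $\psi$ controls both criticality and inversion. A zero $x_0$ of $p_i$ satisfies

$$\sum_jy_j=1,\qquad y_j\equiv\frac{n+1+\alpha_j}{n+2}\,c_jx_0^{\alpha_j-1}.\tag{5.2}$$

The temperature there is

$$\tau_i^0=g(x_0)=x_0\sum_j\gamma_jy_j,\qquad \gamma_j\equiv\frac{\alpha_j-1}{n+1+\alpha_j}.\tag{5.3}$$

Suppose first that all $\alpha_j>1$. Then $\psi$ is strictly concave, with $\psi(0)=0$, $\psi'(0)=2$ and $\psi\to-\infty$. By (3.5) there is exactly one critical point, and $\tau_c=\max\psi$.

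Equation (5.2) has exactly one root, and $p_i>0$ precisely for $x>x_0$. Since $\psi(x_0)=-n\tau_i^0<0$, both $\psi$ and $\psi'$ are negative for $x\ge x_0$. By (5.1), $\tau_i$ and $p_i$ increase together.

Introduce the weights $w_j=\gamma_jy_j/\sum_l\gamma_ly_l$, which sum to one, and the functions

$$\varphi_\nu(\xi)=2\xi+(n+2)\,\frac{2\xi-(1+\nu)\xi^\nu}{\nu-1}.\tag{5.4}$$

Equations (5.2) and (5.3) give $\psi(x_0\xi)=\tau_i^0\sum_jw_j\varphi_{\alpha_j}(\xi)$. Hence

$$\boxed{\ \frac1R=\max_{\xi>0}\ \sum_jw_j\,\varphi_{\alpha_j}(\xi)\ }\tag{5.5}$$

As a maximum of linear functions, $1/R$ is convex in the weights.

**One source.** For $\nu>1$, $\varphi_\nu$ is strictly concave. It attains its maximum $1/R_n(\nu)$ at a point $\xi_\nu<1$, where

$$\xi_\nu^{\,\nu-1}=\frac{2(n+1+\nu)}{(n+2)\nu(\nu+1)},\qquad R_n(\nu)=\frac{\nu}{2(n+1+\nu)\,\xi_\nu}.\tag{5.6}$$

This is the known single-source ratio [5,6]. We need its dependence on $\nu$. Put $N=n+2$ and

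$$\Gamma(\delta)=\delta\ln R_n(1+\delta)=(1+\delta)\ln\frac{1+\delta}{1+\delta/N}+\ln\Big(1+\frac\delta2\Big)-\delta\ln2N .$$

Then

$$\Gamma''=\frac{(3N^2-8N+4)+(3N^2-10N+4)\delta+N(N-4)\delta^2-\delta^3}{(1+\delta)(2+\delta)^2(N+\delta)^2}.$$

By Descartes' rule, $\Gamma''$ changes sign once, from positive to negative. The function $\delta\Gamma'-\Gamma$ vanishes at $\delta=0$ and has derivative $\delta\Gamma''$. So $R_n$ first increases strictly and has at most one turning point. Its limits are

$$R_n(1^+)=L_n\equiv\frac{e^{3/2-1/(n+2)}}{2(n+2)}<\frac12,\qquad R_n(\infty)=\frac12 .\tag{5.7}$$

Therefore $R_n(\nu)>L_n$ for all $\nu>1$. Since $R_2(3)=1/2$, it also follows that $R_2(\nu)-1/2$ has the sign of $\nu-3$.

**Bounds for several sources.** Convexity of (5.5) gives $R\ge\min_jR_n(\alpha_j)$.

For an upper bound, let $\eta_\nu=[2/(1+\nu)]^{1/(\nu-1)}$. This function increases with $\nu$ from the limit $e^{-1/2}$, and $\eta_\nu>\xi_\nu$. By (5.4), $\varphi_\nu(\xi)\ge2\xi$ exactly when $\xi\le\eta_\nu$. Let $\nu$ be the smallest exponent present, and evaluate the sum in (5.5) at $\xi=\eta_\nu$. This gives $1/R\ge2\eta_\nu$. The inequality is strict: either a larger exponent contributes, or the sum is $\varphi_\nu$ and $\eta_\nu$ is not its maximizer.

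To see that this is optimal, take two exponents $\nu<\nu'$. We use the minimax theorem [17]: for a continuous function on a product of compact intervals, convex in one variable and concave in the other, the minimum and maximum can be exchanged. Applied to $(w,\xi)\in[0,1]^2$, it gives

$$\min_w\frac1R=\max_\xi\,\min\{\varphi_\nu(\xi),\varphi_{\nu'}(\xi)\}\le2\eta_\nu\Big(1+\frac{n+2}{\nu'-1}\Big).\tag{5.8}$$

For $\xi\ge\eta_\nu$ we used $\varphi_\nu(\xi)\le\varphi_\nu(\eta_\nu)=2\eta_\nu$. For $\xi\le\eta_\nu$ we dropped the negative term of $\varphi_{\nu'}$. The right side tends to $2\eta_\nu$ as $\nu'\to\infty$. All positive weights are realized by some $c_j>0$, so we obtain the following.

> **Result 1.** Suppose all exponents in (3.2) exceed 1, and let $\nu$ be the smallest. There is one critical point, and the inversion curve is a single branch of positive slope, so $T_i^0=T_i^{\min}$. Moreover,
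> $$L_n<\min_jR_n(\alpha_j)\le R<\frac12\Big(\frac{1+\nu}2\Big)^{1/(\nu-1)}<\frac{\sqrt e}2 .$$
> Each bound is optimal in this class. For AEMPYM with $q\ge n/2$, the supremum of $R$ over $q$ and the charges is $\tfrac12n^{1/(2n-2)}$.

**Dependence on $C$ for $q\ge1/2$.** Let $w=w_2$ be the Yang–Mills weight, and write

$$\Lambda(w)=1/R=\max_\xi\,[(1-w)\varphi_\beta+w\varphi_\alpha].$$

Take $\alpha>1$ with $\alpha\ne\beta$. As $C$ increases from $0$ to $\infty$, (5.2) shows that $x_0$ decreases to zero. So $y_2$ and $w$ decrease strictly from 1 to 0.

The maximizer $\xi(w)$ is nondegenerate. Hence $\Lambda$ is analytic, and $\Lambda'=(\varphi_\alpha-\varphi_\beta)(\xi(w))$. If $\Lambda$ were constant, we would have $\xi_\alpha=\xi_\beta$ and $R_n(\alpha)=R_n(\beta)$, and (5.6) would force $\alpha=\beta$. So the nondecreasing function $\Lambda'$ has at most one zero. It changes sign exactly when $\Lambda'(0)<0<\Lambda'(1)$, that is, when

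$$\varphi_\alpha(\xi_\beta)<\varphi_\beta(\xi_\beta)\quad\text{and}\quad\varphi_\beta(\xi_\alpha)<\varphi_\alpha(\xi_\alpha).\tag{5.9}$$

If $q=n/2$, the two sources merge and $R=R_n(\beta)$. The same value holds for $q=1/2$ with $C>0$ and $c_2<1$, because the Yang–Mills term then only rescales the linear term of $g$. For $q=1/2$ and $c_2\ge1$, $g$ is negative and $T_i^0$ does not exist.

**Dependence on $C$ for $q<1/2$.** Now $-1<\alpha<1$. For $C=0$, (5.3) gives $\tau_i^0<0$, so we take $C>0$. Minimizing $c_1x^{\beta-1}+c_2x^{\alpha-1}$ shows that $g$ is positive somewhere exactly when

$$K\equiv c_1^{1-\alpha}c_2^{\beta-1}<\frac{(1-\alpha)^{1-\alpha}(\beta-1)^{\beta-1}}{(\beta-\alpha)^{\beta-\alpha}} .\tag{5.10}$$

Let $C_*$ be the charge that gives equality. The condition $C<C_*$ is necessary for $\tau_i^0=g(x_0)>0$.

It is also sufficient. The roots of (5.2) are the stationary points of $x^{n+1}g$, and there are at most two because $\sum y_j$ is strictly convex in $\ln x_0$. For $C<C_*$, the function $x^{n+1}g$ starts at zero and is successively negative, positive and negative. So exactly one root has $g(x_0)>0$.

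For these charges $\psi$ is negative near $x=0$ and at large $x$. It is positive somewhere, since $xg=\int_0^x\psi$. Its derivative has one zero if $\alpha\le0$ and two if $\alpha>0$; in the latter case the first is a negative minimum of $\psi$. Thus the global maximum is the only stationary point with $\psi>0$. It is also the only local maximum of $x^2g'$, which vanishes at zero, is positive somewhere, and tends to $-\infty$. Hence $p_c>0$, and (5.5) remains valid.

Put $y=y_2$. Since $\gamma_2<0$, the condition $\tau_i^0>0$ means $y<y_*\equiv\gamma_1/(\gamma_1-\gamma_2)$. Eliminating $x_0$ from (5.2) gives $K\propto(1-y)^{1-\alpha}y^{\beta-1}$. This increases on $(0,y_*)$, because $(1-y)(\beta-1)>y(1-\alpha)$ there. So as $C$ runs from $0$ to $C_*$, $y$ runs from $0$ to $y_*$, and $w$ decreases from $0$ to $-\infty$.

We next show that $d\equiv\varphi_\beta(\xi_\beta)-\varphi_\alpha(\xi_\beta)>0$. Write $\xi_\beta=e^{-\lambda}$, so that

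$$\lambda=\frac{1}{2n-2}\ln\frac{(n+2)(2n-1)}3<1 .$$

Let $\Sigma(\nu)$ be the slope of the chord of $\nu\mapsto(1+\nu)e^{-\lambda(\nu-1)}$ between $1$ and $\nu$. By (5.4), $d>0$ means $\Sigma(\alpha)>\Sigma(\beta)$. The function is concave for $\nu\le1$, so $\Sigma(\alpha)\ge1-2\lambda$. There are three cases:

- For $n=2$, $1-2\lambda>-0.39$ and $\Sigma(\beta)=-1/2$.
- For $n=3$, $1-2\lambda>-0.07$ and $\Sigma(\beta)=-8/25$.
- For $n\ge4$, $\lambda<1/2$ and $\Sigma(\beta)<0$.

Thus $d>0$, and $\Lambda(w)\ge\Lambda(0)+|w|d$ for $w<0$. By convexity, $\Lambda$ increases strictly with $|w|$ from $\Lambda(0)$ to infinity.

Finally, let $x_1$ be the first positive zero of $\psi$. On $(0,x_1)$ both $\psi$ and $g$ are negative, so (5.1) gives a second inversion branch with $\tau_i,p_i>0$. On it $\tau_i\to0$ as $x\to x_1$. Its slope is negative wherever $0<x\psi'<-(n+1)\psi$. This holds just beyond the minimum of $\psi$ if $\alpha>0$, and at small $x$ if $\alpha\le0$.

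> **Result 2.** Fix $n\ge2$ and $Q_1\neq0$.
>
> (a) For $q>1/2$ and $q\ne n/2$, $R$ runs from $R_n(4q-1)$ to $R_n(2n-1)$ as $C$ runs from $0$ to $\infty$. It rises to a single interior maximum and then falls if (5.9) holds. Otherwise it is strictly monotonic.
>
> (b) For $0<q<1/2$, $T_i^0>0$ exists exactly when $0<C<C_*$. On this interval $R$ decreases strictly from $R_n(2n-1)$ to $0$. A second inversion branch has a part with negative slope and reaches arbitrarily low temperatures, so $T_i^0$ is not a minimum.

In case (b), $f$ has further zeros outside $1/x_0$ at small $P$. The ratio is then a property of the equation of state, which is how it is used in [12]. For $n=2$, $q=0.3$ and $Q_1=1$, (5.10) gives $C_*\simeq0.644$. This explains why Table 1 of [12] has a value at $C=0.3$ and none at $C=1$.

**Four dimensions.** For $n=2$ we have $\beta=3$, $\xi_\beta=1/2$ and $\Lambda(0)=2$. For $\alpha>1$,

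$$\Lambda'(0)=\varphi_\alpha(\tfrac12)-2=\frac{\chi(\alpha)}{\alpha-1},\qquad \chi(\alpha)=5-\alpha-(1+\alpha)2^{2-\alpha}.$$

The function $\chi$ vanishes at $1$, $2$ and $3$. Its second derivative changes sign only once, from positive to negative. So $\chi$ is negative on $(1,2)$, positive on $(2,3)$, and negative beyond.

On $[1,3]$ we also have $\chi'\ge\min\{\chi'(1),\chi'(3)\}=4\ln2-3$. Choosing $\xi=1/2$ in (5.5) then gives $\Lambda\ge4\ln2-1>\sqrt2$ for $1<\alpha<3$. For $\alpha\ge3$, Result 1 gives $\Lambda>\sqrt2$. Together with the sign of $R_2(\alpha)-1/2$, this proves the following.

> **Result 3.** For the four-dimensional AEMPYM black hole with $q>1/2$,
> $$\frac{e^{5/4}}8<\frac{T_i^{\min}}{T_c}<\frac1{\sqrt2}.$$
> The lower bound is approached for $C=0$ and $q\to1/2$. The upper bound is approached for $q\to\infty$ with suitably chosen $C$. As $C$ increases:
>
> - for $1/2<q<3/4$, $R$ starts below $1/2$, crosses it, reaches one maximum, and tends to $1/2$ from above;
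> - for $3/4\le q<1$, $R$ increases strictly to $1/2$;
> - for $q=1$, $R=1/2$;
> - for $q>1$, $R$ stays above $1/2$ and tends to it.

### 5.2 Case II

**Critical points.** From (4.3), $\theta_s=A/(2h^{3/2})$ with $A=2hh_{ss}-h_s^2$. Following the treatment of Kerr–Newman–AdS in [14], we use

$$A_s=2hh_{sss}=12h\,(p^2-s^{-4}).$$

On each isobar $A$ has a single minimum, at $p=1/s^2$, and a critical point occurs when this minimum vanishes. There $u=1/s$, and

$$h=(1+u)(u^{-1}+1+k+u),\qquad h_s=1+4u+(2+k)u^2,\qquad h_{ss}=4u^2(1+2u).$$

The minimum of $A$ is quadratic in $k$ and factorizes:

$$A=-u^4(k-k_-)(k-k_+),\qquad u^2k_\pm=3+8u+6u^2\pm(1+u)^2\sqrt{8(1+2u)} .\tag{5.11}$$

Both roots become rational in $t=\pm\sqrt{2+4u}$. Since $\theta^2=2h_{ss}$ when $A=0$, all critical points are given by

$$k=\frac{2(t^2+2t+2)(t^3+t^2+2)}{(t^2-2)^2},\qquad |t|>\sqrt2,\tag{5.12}$$

$$S_c=\frac{8\pi J}{t^2-2},\qquad P_c=\frac{3(t^2-2)^2}{256\pi J},\qquad T_c=\frac{|t|(t^2-2)}{8\pi\sqrt{2J}} .\tag{5.13}$$

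To count them, we compute

$$\frac{dk}{dt}=\frac{2Z(t)}{(t^2-2)^3},\qquad Z(t)=t^6-14t^4-32t^3-36t^2-32t-8 .\tag{5.14}$$

For $t<0$, the condition $k\ge0$ requires $t\ge-v_0$, where $v_0\simeq1.69562$ solves $v^3-v^2=2$. The Appendix shows that $Z>0$ on $[-v_0,-\sqrt2]$. So this branch takes each value $k\ge0$ exactly once.

For $t>0$, $k$ diverges at both ends, and $Z$ has a single positive root $t_*\simeq4.757$ by Descartes' rule. So $k$ has a single minimum, $k_*\simeq21.23$. Since $k(t)>k(-t)$ for $t>\sqrt2$, the negative solution has the smallest $|t|$ at given $k$.

An isobar contains states of negative heat capacity exactly when (5.11) is negative, that is, when $k<k_-$ or $k>k_+$. The whole interval with $A<0$ has $T>0$, because $h_s>0$ at the minimum of $A$, while $A>0$ wherever $h_s=0$.

> **Result 4.** The AKS critical points are (5.12)–(5.13). There is exactly one for $Q^2/J<k_*$ and there are exactly three for $Q^2/J>k_*$. In the latter case the isobars have a van der Waals loop for $P<P_{c1}$ and again for $P_{c2}<P<P_{c3}$.

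We define $R$ using the critical point with $t<0$, which exists for every $k$ and has the lowest pressure. At $k=0$ it is the Kerr–AdS critical point [18]. A second, reversed critical point is known for static STU black holes with two independent charges [19]. Here the two additional points occur with one charge and rotation.

**The inversion curve.** Put

$$x=\frac{k}{s(1+u)},\qquad y=\frac1{s^2(1+u)},\qquad E=1+3u+ux-y,$$

so that $k^2=(1+u)x^2/y$. Equation (4.3) gives

$$h=s(1+u)^2(1+x+y),\qquad h_s=(1+u)E,\qquad sh_{ss}=6u^2+4u+2(1+u)y,$$

$$h_p=s^2(1+u)(2+x+y),\qquad h_{sp}=s\,[6u+4+(1+u)x].$$

By (2.1), $\mu$ has the sign of $h_sh_{sp}-h_{ss}h_p=s(1+u)^2F$, where

$$F=u(W-6y)-\Phi,\qquad W=x^2+3x+6,\qquad \Phi=2y^2+8y+3xy-x-4 .\tag{5.15}$$

Every zero of $F$ has $T>0$, because $h_sh_{sp}=h_{ss}h_p>0$ there. It also has positive heat capacity. Indeed $A=(h_s/h_p)(2hh_{sp}-h_sh_p)$ there, and this is positive because $E<6u+4+(1+u)x$.

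Use $\ln s$ and $\lambda=\ln(1+u)$ as coordinates at fixed $k$. On $F=0$,

$$\begin{aligned}\partial_{\ln s}F&=H\equiv12u+8+(1+3u)x+3xy+4y^2,\\ \partial_\lambda F&=L\equiv6(1+u)+2x+(1-u)x^2+2y+6xy+4y^2 .\end{aligned}\tag{5.16}$$

At fixed $u$, $F$ is negative for small $s$ and positive for large $s$. Since $H>0$, it has exactly one zero. The inversion curve is therefore one smooth arc, parametrized by $u\ge0$.

At $u=0$ set $z=s^2=1/y$. Solving $\Phi=0$ gives

$$k=\frac{2(2z^2-4z-1)}{\sqrt z\,(3-z)},\qquad \theta_0^2=\frac{(z-1)^2(3-z)}{z^{3/2}(3z^2-6z+1)},\qquad 1+\sqrt{3/2}\le z<3,\tag{5.17}$$

where $\theta_0=4\pi\sqrt{2J}\,T_i^0$.

**The minimum inversion temperature.** Let $(x_0,y_0)$ be the point of the arc at $u=0$, so that $1/3<y_0<1/2$. At any point with $u>0$, we have $x=x_0\sqrt{y/[y_0(1+u)]}$ and

$$u(W-6y)=\Phi=(y-y_0)(2y+2y_0+8+3x)+(x-x_0)(3y_0-1).\tag{5.18}$$

If $y\le y_0$, the left side is positive and the right side is not. Hence $y>y_0$, and so $x_0\le x(1+u/2)$. Equation (5.18) now yields

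$$3(3+x)(y-y_0)\le u(W+x/2)\le u(3+x)^2 .$$

It follows that $E\ge1-y_0+2(y-y_0)\ge(1-y_0)y/y_0$. Therefore

$$\theta^2=\frac{E^2}{s(1+x+y)}\ge\frac{E^2}{k+y^{1/2}+y^{-1/2}}\ge\Big(\frac y{y_0}\Big)^{3/2}\theta_0^2>\theta_0^2 .$$

So $T_i^0$ is the minimum along the whole curve. Equations (5.12), (5.13) and (5.17) determine $R(k)$ exactly, and its shape is established in the Appendix.

> **Result 5.** For every AKS black hole with $J>0$, $T_i^0=T_i^{\min}$. As $Q^2/J$ increases from zero, $R$ increases strictly from the Kerr–AdS value $0.5046\ldots$ to a single maximum, with
> $$0.5726<R_{\max}<0.5729 .$$
> It then decreases strictly to $(2+\sqrt2)/6=0.5690\ldots$

This excludes the AKS ratios in Table 4 of [12]. That work uses an approximate critical temperature, and its formula for $T$ has $r_+$ in place of $r_+^2$ in the denominator.

**The slope.** Along the arc, $d\ln s/d\lambda=-L/H$. With $G=(1+1/u)H+L$, we find

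$$\frac{d\ln p}{d\lambda}=\frac GH,\qquad (1+x+y)\frac{d\ln h}{d\lambda}=2+x+y+(y-1)\frac LH=\frac Eu+(y-1)\frac GH .\tag{5.19}$$

Because $\mu=0$, we have $d\theta=(\theta_s/h_s)\,dh$ on the arc, and $\theta_s/h_s>0$. So temperature and mass increase together.

If $y<1$, then (5.16) gives $L<(2+x)H$, and the first form of $d\ln h/d\lambda$ in (5.19) is positive. If $y\ge1$ and $G\ge0$, the second form is positive. Thus the temperature increases wherever $G\ge0$, and the slope is positive wherever $G>0$.

Suppose now that $G\le0$ at some point. Then $H+L<0$, which reads

$$u(x-6)(x+3)>D\equiv8y^2+9xy+2y+x^2+3x+14 .\tag{5.20}$$

In particular $x>6$, so $D-3\Phi=2y^2-22y+x^2+6x+26>0$. Hence $W-6y=\Phi/u<(x-6)(x+3)/3$, that is,

$$y>2+\tfrac23x+\tfrac19x^2 .\tag{5.21}$$

Combining (5.20) and (5.21),

$$k^2>\frac{x^2(8y+9x+2)}{(x-6)(x+3)}>\frac{x^2(8x^2+129x+162)}{9(x-6)(x+3)}>480 .\tag{5.22}$$

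With $\epsilon=x-10>-4$, the last inequality is $8\epsilon^4+449\epsilon^3+4512\epsilon^2+500\epsilon+560>0$. It holds because the left side is at least $2716\epsilon^2+500\epsilon+560$, which has negative discriminant.

Next we show that $G<0$ then occurs for every larger $k$. Starting from the given point, keep $x$ fixed and increase $y$ towards $W/6$, with $u=\Phi/(W-6y)$. By (5.21),

$$\frac{d\ln u}{d\ln y}>\frac{6y}{W-6y}>2 .$$

So $1/u$, $y/u$ and $y^2/u$ all decrease. By (5.16), $H/u$ and $L/u$ decrease, and hence $G/u$ decreases strictly. Meanwhile $k^2=(1+u)x^2/y$ tends continuously to infinity.

Let $k_f$ be the infimum of the $k$ for which $G\le0$ somewhere on the arc. We have shown that $G>0$ everywhere for $k<k_f$, and that $G<0$ somewhere for every $k>k_f$. Equation (5.22) gives $k_f>21.9$. The point $x=10$, $y=161/8$ has

$$u\simeq102.346,\qquad H\simeq6540.4,\qquad L\simeq-6626.7,\qquad G\simeq-22.5,\qquad k^2\simeq513.5 .$$

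Hence $k_f<22.7$.

Along the arc $p$ starts at zero. It tends to infinity, since $p=u\sqrt{y(1+u)}$ and $y>1/3$. For $k>k_f$ it decreases on an interval, so a range of pressures is attained at least three times. Descartes' rule allows at most three, because

$$\begin{aligned}s^4(1+u)^2F={}&6p^3s^7+16p^2s^6+(14p+3kp^2)s^5+(4+4kp-6p^2)s^4\\&+(k+pk^2-14p)s^3-8s^2-3ks-2 .\end{aligned}$$

At an endpoint of an interval with $G<0$ the temperature is still strictly increasing. The slope is therefore negative just inside that interval.

> **Result 6.** There is a threshold $k_f$, with $21.9<k_f<22.7$, such that:
>
> - for $Q^2/J<k_f$, the AKS inversion curve is the graph of a strictly increasing function $T_i(P)$;
> - for $Q^2/J>k_f$, the curve folds and has parts with negative slope, and there is a range of pressures with exactly three inversion points.

On a generic isobar in that range, increasing the entropy takes the black hole through heating, cooling, heating and cooling regions in turn.

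## 6 Conclusion

For static black holes with power-law sources, $T_c/T_i^0$ is a convex function of suitable source weights. This gives optimal bounds in every dimension and determines how the AEMPYM ratio depends on the Maxwell charge. For the AKS black hole, the critical points and the minimum inversion temperature have closed parametric forms. At large $Q^2/J$ it has two additional critical points and a folded inversion curve. Table 1 compares these results with earlier work.

| Black hole | Earlier work | This paper |
|---|---|---|
| Power-law sources, exponents $>1$ | Ratio for one source [5,6,7] | $L_n<R<\sqrt e/2$ for any number of sources, optimal |
| 4D AEMPYM, $q>1/2$ | Sampled ratios near $1/2$ [12] | $e^{5/4}/8<R<1/\sqrt2$, optimal |
| AEMPYM, $q<1/2$ | Sampled ratios decrease [12] | Strict decrease to $0$ at $C_*$; second inversion branch |
| AKS critical points | Numerical fits for one point [13] | Closed parametric form; three points for $Q^2/J>k_*$ |
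| AKS ratio | $0.235$ to $1.709$ [12] | $0.5046<R<0.5729$; one maximum; limit $(2+\sqrt2)/6$ |
| AKS inversion curve | Positive slope [12] | Positive slope below $k_f$, folded above |

*Table 1. Comparison with earlier results.*

We have proved that the threshold $k_f$ exists, but have only bounded its value. As in the works cited, the inversion curves are those of the single-phase equation of state. The states on the AKS fold have positive heat capacity; their global and dynamical stability is not addressed here.

## 7 Appendix: Shape of the Kerr–Sen ratio

Regard $X=\theta_0^{-2}$ and $Y=\theta_c^{-2}$ as functions of $k$, so that $R^2=Y/X$. Primes denote $d/dk$. All decimals below are evaluations of the displayed closed forms.

**Concavity of $Y$.** Put $v=-t\in(\sqrt2,v_0]$, and let $s=4/(v^2-2)$ be the reduced critical entropy. Then $Y=s^3/[8(s+2)]$. Define

$$\zeta(v)=Z(-v)=v^6-14v^4+32v^3-36v^2+32v-8 .$$

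On $[\sqrt2,1.7]$ we have $\zeta_{vvv}=120v^3-336v+192>0$. So $\zeta_v$ is convex, and its endpoint values give $\zeta_v<-2.27$. Hence $6.78<\zeta<7.765$ and $\zeta_v/\zeta<-0.29$. From (5.13) and (5.14),

$$\frac1{Y'}=\omega\equiv\frac{v^3\zeta}{4(3v^2-2)},\qquad \frac{\omega_v}{\omega}=\frac{3(v^2-2)}{v(3v^2-2)}+\frac{\zeta_v}{\zeta},\qquad Y''=\frac{32}{\omega\zeta s^3}\,\frac{\omega_v}{\omega}.$$

The first term of $\omega_v/\omega$ increases with $v$. It is below $0.24$ throughout, and below $0.09$ for $s\ge22$. Therefore $Y''<0$, and $\omega$ increases with $k$ from $1.250\ldots$ to $24-16\sqrt2<1.3726$. In particular $Y'<0.81$, and

$$-Y''>0.6/s^3\qquad(s\ge22).\tag{7.1}$$

**Concavity of $X$.** Put $B=12z-2z^2-3$ and $U=-3z^4+36z^3-96z^2+88z-9$. Both are positive and increasing on $[2,3]$. Differentiating (5.17) gives

$$\frac{dk}{dz}=\frac{(z-1)B}{z^{3/2}(3-z)^2},\qquad X'=\frac{z^2U}{2(z-1)^4B},$$

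$$\frac{d\ln X'}{dz}=-(3-z)\left[\frac{2\,[16z-3-3z(z-2)^3]}{z(z-1)U}+\frac4B\right]<0 .$$

So $X''<0$, and $X'$ decreases from $2.753\ldots$ to $9/4$.

For $k\ge71$ we have $z>2.9$. The square bracket is then below $0.43$, and $dk/dz>5.47/(3-z)^2$. Equation (5.17) also gives $3-z<6/k$. Hence

$$-X''<48/k^3\qquad(k\ge71).\tag{7.2}$$

The limits of $Y'$ and $X'$ give $R^2\to(3+2\sqrt2)/18$, that is, $R\to(2+\sqrt2)/6$. Also $R(0)^2=0.2546\ldots$ and $Y'/X'<0.36$, so $R^2<0.36$ for all $k$.

**The ratio increases up to $s=32$.** Let $a_X=X/X'-k$ and $a_Y=Y/Y'-k$. Then $R'>0$ exactly when $a_X>a_Y$. Both functions increase, since $a_X'=-XX''/X'^2$ and $a_Y'=-YY''/Y'^2$. It suffices to compare $a_X$ at the left end of an interval with $a_Y$ at the right end.

| Left end | $k$ | $a_X$ | Right end | $k$ | $a_Y$ |
|---|---|---|---|---|---|
| $z=1+\sqrt{3/2}$ | $0$ | $2.591$ | $s=10$ | $11.10$ | $2.565$ |
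| $z=8/3$ | $9.39$ | $3.525$ | $s=22$ | $71.23$ | $3.395$ |
| $z=2.95$ | $107.25$ | $4.128$ | $s=32$ | $159.05$ | $4.103$ |

*Table 2. Three overlapping intervals on which $a_X>a_Y$.*

Thus $R'>0$ for all $s\le32$.

**There is exactly one maximum.** For $s\ge22$ we have $k>3.2s$. This holds at $s=22$, and beyond it $dk/ds=\omega s^2(s+3)/[4(s+2)^2]>5$. By (7.1) and (7.2),

$$(Y'X-X'Y)'=X\,(Y''-R^2X'')<\frac X{s^3}\Big(-0.6+\frac{0.36\cdot48}{3.2^3}\Big)<0 .$$

So $R'$ changes sign at most once.

At large $k$, (7.2) gives $a_X'=O(k^{-2})$, so $a_X$ is bounded. By (7.1), $a_Y'$ is at least a positive constant times $1/s$, and $1/s>1/k$, so $a_Y\to\infty$. Hence $R'$ is eventually negative, and there is exactly one maximum.

**The value of the maximum.** The maximum lies beyond $s=32$, where $\omega>1.3542$. At the maximum $R^2=Y'/X'$, so

$$R_{\max}^2<\frac{4}{9\cdot1.3542}<0.5729^2 .$$

For a lower bound, the concave function $X$ lies below its tangent at $z=2.95$, whose slope is $2.25105\ldots$. At $s=32$ this gives $X<367.32$, while $Y=2048/17$. Therefore $R_{\max}>0.5726$, which completes the proof of Result 5.
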